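# Optimal rates for points of impact in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar response depends linearly on a random function, both through a slope function and through its values at an unknown number of unknown points of impact. Kneip, Poß and Sarda located these points at the rate $n^{-1/\kappa}$ for Gaussian predictors with smoothness index $\kappa<2$. We determine the minimax rates for every $\kappa>0$, with unknown covariance and without Gaussian assumptions. For a slope of smoothness $\alpha\ge0$, the rate for the locations is $n^{-1/\kappa}$ if $\kappa<2$, $(n\log n)^{-1/2}$ if $\kappa=2$, and $n^{-(\alpha+2)/(2\alpha+2+\kappa)}$ if $\kappa>2$. The rate for the coefficients is $n^{-(\alpha+1)/(2\alpha+2+\kappa)}$, and the number of points is estimated consistently. When $\alpha$ is unknown, the exact price is to replace $n$ by $n/\log\log n$ in the rates which involve $\alpha$. The errors only need a bounded conditional variance. The predictor has to satisfy a moment or small-ball condition, and we show that its covariance alone guarantees no rate.

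## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, where $X$ is a centered, measurable process on $[0,1]$ with continuous covariance function $\sigma(t,s)$. The functional linear model with points of impact is
$$
Y_i=\int_0^1\beta(t)X_i(t)\,dt+\sum_{r=1}^S\beta_rX_i(\tau_r)+\varepsilon_i. \tag{1.1}
$$
The bounded slope $\beta$, the number $S\ge0$, the locations $0<\tau_1<\dots<\tau_S<1$ and the coefficients $\beta_r\neq0$ are unknown. Of the errors we only require $\mathbb E(\varepsilon\mid X)=0$ and $\mathbb E(\varepsilon^2\mid X)\le\sigma_\varepsilon^2$.

McKeague and Sen (2010) treated $S=1$ and $\beta\equiv0$ for a fractional Brownian motion. Model (1.1) is due to Kneip, Poß and Sarda (2016), cited as KPS below. Their Theorem 4 gives a consistent estimator of $S$ and the rate $n^{-1/\kappa}$ for the locations. It requires Gaussian $X$ and $\varepsilon$, and a covariance function with a singularity of type $|t-s|^\kappa$, $\kappa<2$. KPS also show that the model can be identifiable for smooth processes, but they leave the estimation of locations open in that case.

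Poß et al. (2020) obtain the same rate, in the same range of $\kappa$, for a nonlinear regression on $X(\tau_1),\dots,X(\tau_S)$. They assume a Gaussian predictor and a sub-Gaussian response, and they discuss an extension to elliptical predictors. Liebl, Rameseder and Rust (2020) improve the finite sample behavior of the KPS procedure. Kneip, Liebl and Otto (2026) allow smooth predictors when identifying and estimating the effect of a *known* time point. We are not aware of lower bounds for the locations in (1.1), or of location rates for $\kappa\ge2$.

This paper shows that, for a slope of smoothness $\alpha\geq 0$, the minimax rates for locations and coefficients are
$$
r_n(\alpha)=\begin{cases}n^{-1/\kappa},&0<\kappa<2,\\ (n\log n)^{-1/2},&\kappa=2,\\ n^{-(\alpha+2)/(2\alpha+2+\kappa)},&\kappa>2,\end{cases}
\qquad\text{and}\qquad q_n(\alpha)=n^{-(\alpha+1)/(2\alpha+2+\kappa)}. \tag{1.2}
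$$
Thus the location rate of KPS is optimal and does not depend on normality, whereas the coefficient rate of their Theorem 5 can be improved by a power of $n$.

The three regimes have a counterpart in change-point estimation from indirect observations; see Neumann (1997), Goldenshluger, Tsybakov and Zeevi (2006) and Goldenshluger et al. (2008). In the Gaussian white noise model of the 2006 paper, $r_n(\alpha)$ corresponds to smoothness $\alpha+1$ and degree of ill-posedness $(\kappa-1)/2$. We borrow from that work the idea of first localizing a singularity and then applying a sign-changing probe function. There, however, the operator is a known convolution and there is one jump. In (1.1) the operator is unknown, need not be a convolution, and is seen only through $n$ discretized, possibly heavy-tailed curves.

Section 2 states the assumptions. Section 3 introduces a coarse-to-fine search which estimates $S$ and reaches the accuracy $n^{-1/\kappa}$ for every $\kappa$. Section 4 refines it to the rates (1.2), and Section 5 gives the matching lower bounds. Proofs are in the Appendix.

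## 2. Local variation of order $\kappa$

The curves are observed at $t_j=j/p$, $j=0,\dots,p$. As in KPS, we assume $p\ge Ln^{1/\kappa}$ for some $L>0$. We put $t_*=\lfloor p/2\rfloor/p$.

For a finite signed measure $\rho$ on $[0,1]$, let $|\rho|$ be its total variation, and write $\rho(f)=\int f\,d\rho$ and $\|\rho\|_X^2=\mathbb E\rho(X)^2$. Integrable functions are identified with the measures having these densities, and $e_t$ is the unit mass at $t$. Then (1.1) reads
$$
Y=\Lambda(X)+\varepsilon,\qquad \Lambda=\beta+\sum_r\beta_re_{\tau_r}.
$$

Smoothness of the slope is measured by the Hölder–Zygmund norm
$$
\|\beta\|_{(\alpha)}=\sup|\beta|+\sup_I|I|^{-\alpha}\inf_P\sup_I|\beta-P|,
$$
where $I$ runs over subintervals of $[0,1]$ and $P$ over polynomials of degree at most $\lfloor\alpha\rfloor$. For $M\ge3$, the class $\Theta(\alpha,M)$ consists of all parameters such that $\|\beta\|_{(\alpha)}\le M$, $1/M\le|\beta_r|\le M$, and the points $0,\tau_1,\dots,\tau_S,1$ are at least $1/M$ apart. Every parameter of model (1.1) lies in some $\Theta(0,M)$.

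We fix $M$ and $\bar\alpha>0$. The upper bounds below hold uniformly over $0\le\alpha\le\bar\alpha$ and $\Theta(\alpha,M)$. The constants $c,C>0$ do not depend on $n$, $p$, $\alpha$ or the parameter.

We work under either of two assumptions. The first keeps the covariance condition of KPS and replaces normality by a moment bound.

**Assumption 1.** (a) For some $0<\kappa<2$ we have $\sigma(t,s)=\omega(t,s,|t-s|^\kappa)$, where $\omega$ is $C^2$ in a neighborhood of $[0,1]^3$ and $c_\omega(t):=-\partial_z\omega(t,t,z)|_{z=0}>0$ on $[0,1]$.

(b) For all $s,t,v$, we have $\mathbb EX(t)^4\le C_0$ and $\mathbb E[X(v)^2(X(t)-X(s))^2]\le C_0|t-s|^\kappa$.

Part (a) implies
$$
\mathbb E(X(t)-X(s))^2\le C|t-s|^\kappa, \tag{2.1}
$$
because the mixed second difference of $\omega(\cdot,\cdot,0)$ is $O(|t-s|^2)$. Hence (b) is automatic for Gaussian processes and for bounded processes. It also holds for centered Lévy processes with four moments.

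The second assumption permits every $\kappa>0$. Let $\Delta_hf(t)=f(t+h)-f(t)$ and, with $\mathcal F$ the Fourier transform,
$$
\|\phi\|_\kappa^2=\int(1+y^2)^{(\kappa+1)/2}|\mathcal F\phi(y)|^2dy .
$$
A change of variables gives
$$
\|\phi((\cdot-u)/h)\|_\kappa\le h^{-\kappa/2}\|\phi\|_\kappa,\qquad 0<h\le1. \tag{2.2}
$$

**Assumption 2.** For some $\kappa>0$, $C_0<\infty$, $0<c_0\le1$ and $m=\lfloor\kappa/2\rfloor+1$:

(a) $\mathbb EX(t)^2\le C_0$, $\ \mathbb E(\Delta_hX(t))^2\le C_0h^{\min(\kappa,1)}$ and $\mathbb E(\Delta_h^mX(t))^2\le C_0h^\kappa$, whenever these are defined.

(b) $|\rho(\phi)|\le C_0\|\phi\|_\kappa\|\rho\|_X$ for all $\rho$ and all $\phi\in C_c^\infty(0,1)$.

(c) $P(|\rho(X)|\ge c_0\|\rho\|_X)\ge c_0$ for all finitely supported $\rho$.

Part (b) quantifies the "specific local variation" of KPS. By the Riesz theorem, it says that each bump $\phi$ equals $\operatorname{cov}(\zeta,X(\cdot))$ for some random variable $\zeta$ with standard deviation at most $C_0\|\phi\|_\kappa$.

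Parts (a) and (b) hold in the following cases.

- *Stationary processes* with spectral density of exact order $(1+y^2)^{-(\kappa+1)/2}$, including the whole Matérn family. Here (b) follows from Parseval's identity and the Cauchy–Schwarz inequality.
- *Fractional Brownian motion*, with $\kappa=2H$. Here $\|\rho\|_X^2=c\int|\mathcal F\rho(y)-\mathcal F\rho(0)|^2|y|^{-1-\kappa}dy$, and the same argument applies to $\rho-\rho([0,1])e_0$.
- *Integrals* of such processes. Each integration raises $\kappa$ by 2, since $\rho(\phi)=\int\rho([s,1])\phi'(s)\,ds$ and $\|\phi'\|_\kappa\le\|\phi\|_{\kappa+2}$.

Part (c) is the small-ball condition of Koltchinskii and Mendelson (2015). It holds for Gaussian processes and for their scale mixtures with finite variance. By the Paley–Zygmund inequality, it also holds whenever $\mathbb E|\rho(X)|^q\le C\|\rho\|_X^q$ for some $q>2$ and all $\rho$.

## 3. Estimating points of impact

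We use scales $\delta=2^k/p$, $k\ge3$. Let $\delta_0$ and $\delta_1$ be the largest scales not exceeding $(\log n)^{-2}$ and $(\log n)^{-1}$, respectively. The search needs a statistic $T_{\delta,U}(t)$ which has a peak of width $\delta$ at each $\tau_r$. It may depend on the set $U$ of current location estimates.

Under Assumption 1 we use the second differences of KPS,
$$
Z_{\delta,i}(t)=X_i(t)-\tfrac12\big(X_i(t-\delta)+X_i(t+\delta)\big),
$$
and set, regardless of $U$,
$$
T_{\delta,U}(t)=\sum_iY_iZ_{\delta,i}(t)\Big/\sum_iZ_{\delta_0,i}(t_*)^2. \tag{3.1}
$$

Under Assumption 2 the covariance has to be inverted. Identify $b\in\mathbb R^{p+1}$ with the measure $\sum_jb_je_{t_j}$, and let $\widehat\Lambda_U$ minimize
$$
\sum_{i=1}^n\big(Y_i-b(X_i)\big)^2+\sum_{j=0}^p\big(1+p\operatorname{dist}(t_j,U)\big)b_j^2. \tag{3.2}
$$
This ridge regression has no tuning parameter. Its weights make a point mass near $U$ as cheap as a bounded slope function.

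**Proposition 1.** *Let Assumption 2 hold. Let $U\subset[0,1]$ be a nonrandom, nonempty set of at most $M$ points, and let $d=\max_r\operatorname{dist}(\tau_r,U)$, with $d=0$ if $S=0$. Then, for $n\ge C$, all $\phi\in C_c^\infty(0,1)$ and all $x>0$,*
$$
P\big(|\widehat\Lambda_U(\phi)-\Lambda(\phi)|>x\big)\le\frac{C\|\phi\|_\kappa^2}{nx^2}(1+nd^\kappa)^{1/(\kappa+1)}+e^{-cn}. \tag{3.3}
$$
*The constants do not depend on $U$, $\phi$ or $x$.*

Let $g_0(x)=\exp(1-1/(1-x^2))$ for $|x|<1$ and $g_0(x)=0$ otherwise. Under Assumption 2 we set
$$
T_{\delta,U}(t)=\widehat\Lambda_U\big(g_0((\cdot-t)/\delta)\big). \tag{3.4}
$$
Both statistics are set to zero for $t\notin(\delta,1-\delta)$. The same is done with any quantity below which is undefined.

*Estimation procedure.*

1. Mark the points $t\in(\delta_0/4)\mathbb Z$ with $|T_{\delta_0,\{0\}}(t)|>\lambda:=1/\log\log n$. Divide them into groups wherever two consecutive marked points are more than $\delta_1$ apart. Let $\widehat S$ be the number of groups, and let $u_r$ be a point of $(\delta_1/4)\mathbb Z$ nearest to the first member of group $r$.
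2. For $\delta=\delta_1,\delta_1/2,\dots,8/p$, put $U=\{u_1,\dots,u_{\widehat S}\}$ and replace each $u_r$ by a maximizer of $|T_{\delta,U}|$ over the three candidates $u_r-\delta/8$, $u_r$, $u_r+\delta/8$.

Denote the final values by $\tilde\tau_r$. The procedure uses neither $\kappa$ nor $\alpha$ nor $M$. The choices of $\delta_0,\delta_1,\lambda$ serve the asymptotic theory and are not tuned for finite samples.

**Theorem 1.** *Suppose that Assumption 1 holds and (3.1) is used, or that Assumption 2 holds and (3.4) is used. Then*
$$
P(\widehat S=S)\to1,\qquad\max_{r\le S}|\tilde\tau_r-\tau_r|=O_P(n^{-1/\kappa}).
$$

Normality is unnecessary because each round of step 2 makes a bounded number of comparisons. Chebyshev's inequality then gives error probabilities which sum geometrically over the scales. Rounds at scales below $n^{-1/\kappa}$ may be pure noise, but together they move an estimate by only $O(n^{-1/\kappa})$.

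**Remark.** Under Assumption 1, the proof uses the response only through the relations $\mathbb E[YX(t)]=\Lambda(\sigma(t,\cdot))$ and $\mathbb E[Y^2Z_\delta(t)^2]\le C\delta^\kappa$. Theorem 2.1 of Poß et al. (2020) gives the first relation in their nonlinear model with Gaussian $X$, with $\beta\equiv0$ and $\beta_r$ equal to the expected partial derivatives. The second follows from Hölder's inequality if $\mathbb E|Y|^q<\infty$ for some $q>2$. Theorem 1 therefore covers that model without a sub-Gaussian response.

## 4. Parameter estimates and refined locations

Throughout this section Assumption 2 holds, and an integer $\bar m>\kappa/2$ is given. From the first $n_1=\lfloor n/2\rfloor$ observations compute $\widehat S$, $U=\{\tilde\tau_1,\dots,\tilde\tau_{\widehat S}\}$ and
$$
\widehat\kappa=-\frac2{\log p}\log\Big(\frac1{n_1}\sum_{i\le n_1}|\Delta_{1/p}^{\bar m}X_i(t_*)|\Big).
$$
From the remaining observations compute $\widehat\Lambda_U$.

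Fix $K\in C_c^\infty(-1,1)$ with $K=1$ on $[-\frac12,\frac12]$ and $\int x^jK(x)\,dx=0$ for $0\le j\le\lfloor\bar\alpha\rfloor+1$. The moment conditions can be met by a correction supported in $(\frac12,1)$. For a given $r$, define
$$
\phi_{l,h}(t)=(t-\tilde\tau_r)^lK\big((t-\tilde\tau_r)/h\big),\qquad l=0,1.
$$
Then $\Lambda(\phi_{l,h})$ approximates $\vartheta_l:=\beta_r(\tau_r-\tilde\tau_r)^l$. Let $\bar\phi$ be the average of $\phi_{1,h}$ over all dyadic $h=2^{-j}$ in $[n^{-2/5},n^{-1/3}]$.

If $\alpha$ is known, put $\widehat h=n^{-1/(2\alpha+2+\widehat\kappa)}$ and $\widehat\vartheta_l=\widehat\Lambda_U(\phi_{l,\widehat h})$. The final estimators are
$$
\widehat\beta_r=\widehat\vartheta_0,\qquad
\widehat\tau_r=\tilde\tau_r+\begin{cases}0,&\widehat\kappa<2-(\log n)^{-1/2},\\ \widehat\Lambda_U(\bar\phi)/\widehat\vartheta_0,&|\widehat\kappa-2|\le(\log n)^{-1/2},\\ \widehat\vartheta_1/\widehat\vartheta_0,&\widehat\kappa>2+(\log n)^{-1/2}.\end{cases} \tag{4.1}
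$$

**Theorem 2.** *Under Assumption 2, for every $\kappa>0$,*
$$
\max_{r\le S}|\widehat\tau_r-\tau_r|=O_P(r_n(\alpha)),\qquad\max_{r\le S}|\widehat\beta_r-\beta_r|=O_P(q_n(\alpha)).
$$

For a comparison, let $X$ be a Brownian motion, with eigenfunctions $\psi_j(t)=\sqrt2\sin((j-\frac12)\pi t)$. Let $\beta=\sum_ja_j\psi_j$ with $|a_j|\le Cj^{-\nu}$ and $\nu>2$, as in Hall and Horowitz (2007). Theorem 5 of KPS gives the coefficient rate $n^{-\nu/(2\nu+2)}$. Splitting the series at $j=1/|I|$ and expanding the first part by Taylor's formula shows that $\|\beta\|_{(\nu-1)}<\infty$. Theorem 2 therefore gives $n^{-\nu/(2\nu+1)}$.

If $\alpha$ is unknown, we combine medians over blocks (Nemirovski and Yudin, 1983) with the method of Lepski (1990), in the form given by Goldenshluger and Nemirovski (1997). Put $n_*=n/\log\log n$. Divide the second half of the sample into $B=\lceil\log\log n\rceil$ blocks of equal size, discarding the remainder. For dyadic $h\in[n^{-1/(\widehat\kappa+1)},1/\log n]$, let $m_l(h)$ be the median of the $B$ blockwise versions of $\widehat\Lambda_U(\phi_{l,h})$. With a constant $A$, set
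$$
I_l(h)=[m_l(h)-2s_l(h),\,m_l(h)+2s_l(h)],\qquad s_l(h)=Ah^{l-\widehat\kappa/2}n_*^{-1/2}.
$$
Intersect these intervals in order of increasing $h$ for as long as the intersection is nonempty. Use the midpoint of the last nonempty intersection as $\widehat\vartheta_l$ in (4.1).

**Theorem 3.** *Under Assumption 2, if $A$ is a sufficiently large constant, these estimators satisfy*
$$
\max_{r\le S}|\widehat\beta_r-\beta_r|=O_P(q_{n_*}(\alpha)),\qquad
\max_{r\le S}|\widehat\tau_r-\tau_r|=\begin{cases}O_P(r_n(\alpha)),&\kappa\le2,\\O_P(r_{n_*}(\alpha)),&\kappa>2.\end{cases}
$$

The required size of $A$ depends on $M$, $\bar\alpha$, $\sigma_\varepsilon$ and the constants describing the design, but not on $\alpha$.

## 5. Lower bounds

In this section the errors are $N(0,\sigma_\varepsilon^2)$, with $\sigma_\varepsilon>0$, and independent of $X$. Estimators may use the complete trajectories and the law of $X$. Let $\Theta_1(\alpha)\subset\Theta(\alpha,M)$ be given by
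$$
S=1,\qquad\|\beta\|_{(\alpha)}<1,\qquad1<\beta_1<2,\qquad\tfrac13<\tau_1<\tfrac23.
$$
Only Assumption 2(a) is needed. By (2.1), it also holds under Assumption 1.

**Theorem 4.** *Let $X$ be any process satisfying Assumption 2(a). There is $c>0$ such that the following hold.*

*(i) We have*
$$
\liminf_{n\to\infty}\inf_{\widehat\tau_1}\sup_{\Theta_1(\alpha)}P\big(|\widehat\tau_1-\tau_1|>c\,r_n(\alpha)\big)\ge\tfrac14,
$$
*and the same holds for $\beta_1$ with $q_n(\alpha)$.*

*(ii) If $0<a_n=o(r_n(\alpha))$, then for every sequence of estimators there is a fixed parameter in $\Theta_1(\alpha)$ at which $\widehat\tau_1-\tau_1$ is not $O_P(a_n)$. The same holds for $\beta_1$ with $q_n(\alpha)$.*

*(iii) We have*
$$
\liminf_{n\to\infty}\inf_{\widehat\beta_1}\sup_{0\le\alpha\le\bar\alpha}\sup_{\Theta_1(\alpha)}P\big(|\widehat\beta_1-\beta_1|>c\,q_{n_*}(\alpha)\big)\ge\tfrac14.
$$
*If $\kappa>2$, the same holds for $\tau_1$ with $r_{n_*}(\alpha)$.*

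Hence Theorem 1 is rate optimal for $\kappa<2$, and Theorems 2 and 3 are rate optimal for all $\kappa$. An infinitely differentiable covariance function satisfies Assumption 2(a) for every $\kappa$. In that case no polynomial rate is possible over $\Theta(\alpha,M)$, even if the model is identifiable.

Part (ii) also settles a point left open in Section 5 of KPS. For smooth processes they suppose that some procedure achieves
$$
\frac1n\sum_i\big(X_i(\widehat\tau_r)-X_i(\tau_r)\big)^2=O_P(n^{-1}).
$$
For a Gaussian Matérn process with $\kappa>2$, no procedure does so at all parameters. Indeed, $(X(t)-X(\tau_r))/(t-\tau_r)$ extends to a continuous Gaussian process on $[0,1]$ with positive variance. By the uniform law of large numbers, the display would imply $\widehat\tau_r-\tau_r=O_P(n^{-1/2})$, while $n^{-1/2}=o(r_n(\alpha))$.

Finally, Assumptions 1(b) and 2(c) cannot simply be dropped.

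**Proposition 2.** *For every positive sequence $a_n\to0$ there is a centered process with continuous paths and covariance $\min(s,t)$ such that*
$$
\liminf_{n\to\infty}\inf_{\widehat\tau_1}\sup_{\Theta(0,M),\,S=1}P(|\widehat\tau_1-\tau_1|>a_n)\ge\tfrac12.
$$

## Appendix: Proofs of theorems

Throughout, $n$ is sufficiently large.

**Lemma 1.** *Let Assumption 2(a) hold. If $\rho$ is supported in an interval $I\subset[0,1]$ and annihilates all polynomials of degree less than $m$, then $\|\rho\|_X\le C|\rho|\,|I|^{\kappa/2}$.*

*Proof.* Whitney's (1957) inequality states that a continuous $f$ on $I$ is uniformly within $C_m\sup|\Delta_h^mf(t)|$ of a polynomial of degree less than $m$, the supremum being over $t,t+mh\in I$. For $f(t)=\mathbb E[\rho(X)X(t)]$, this supremum is at most $C\|\rho\|_X|I|^{\kappa/2}$. Therefore $\|\rho\|_X^2=\rho(f)\le C|\rho|\,\|\rho\|_X|I|^{\kappa/2}$. ∎

For $U$ as in Proposition 1, put $w_j=1+p\operatorname{dist}(t_j,U)$, $W=\operatorname{diag}(w_j)$, $\mathbf X=(X_i(t_j))_{i,j}$ and $G=\mathbf X^T\mathbf X+W$.

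**Lemma 2.** *Under Assumption 2, with probability at least $1-e^{-cn}$,*
$$
b^TGb\ge cn\|b\|_X^2\qquad\text{for all }b\in\mathbb R^{p+1}. \tag{A.1}
$$

*Proof.* We use the small-ball method. By homogeneity, it suffices to consider
$$
\mathcal B=\{b:\|b\|_X=1,\ b^TWb\le\epsilon^2n\}
$$
for a small constant $\epsilon>0$.

Let $u(j)\in U$ be nearest to $t_j$, let $\gamma=\min(\kappa,1)$, and let $V$ be the vector with entries $w_j^{-1/2}(X(t_j)-X(u(j)))$. Since $|t_j-u(j)|\le w_j/p$,
$$
\mathbb E|V|^2\le C_0p^{-\gamma}\sum_jw_j^{\gamma-1}\le2MC_0p^{-\gamma}\sum_{k=1}^{p+1}k^{\gamma-1}\le C.
$$
Now decompose
$$
b(X)=\sum_jb_jX(u(j))+(W^{1/2}b)^TV.
$$
For $b\in\mathcal B$, the second term has $L^2$ norm at most $C\epsilon\sqrt n$. So the first term has norm at most $1+C\epsilon\sqrt n$, and it lies in a fixed space of dimension at most $M$.

Let $\zeta_i$ be independent random signs. Expanding the first term in an orthonormal basis and applying the Cauchy–Schwarz inequality to both terms gives
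$$
\mathbb E\sup_{\mathcal B}\Big|\frac1n\sum_i\zeta_ib(X_i)\Big|\le\sqrt{M/n}\,(1+C\epsilon\sqrt n)+C\epsilon\le C(n^{-1/2}+\epsilon).
$$

Put $f(x)=\min(|x|,1)$ and
$$
D=\sup_{\mathcal B}\Big|\frac1n\sum_if(b(X_i))-\mathbb Ef(b(X))\Big|.
$$
By symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12), $\mathbb ED$ is at most four times the preceding bound. Thus $\mathbb ED\le c_0^2/4$ for small $\epsilon$. The bounded differences inequality gives $P(D>c_0^2/2)\le e^{-nc_0^4/8}$.

Assumption 2(c) implies $\mathbb Ef(b(X))\ge c_0^2$ on $\mathcal B$. If $D\le c_0^2/2$, it follows that $n^{-1}\sum_ib(X_i)^2\ge c_0^4/4$ on $\mathcal B$. ∎

**Proof of Proposition 1.** Put $\bar d=\max(d,n^{-1/\kappa})$ and $Q=(n\bar d^\kappa)^{1/(\kappa+1)}\ge1$. We first construct a nonrandom $b^*\in\mathbb R^{p+1}$ with
$$
n\|b^*-\Lambda\|_X^2+b^{*T}Wb^*\le CQ. \tag{A.2}
$$

Consider $m$ grid points with equal spacing $h$, all within distance $mh$ of a point $t$. Evaluating their Lagrange interpolant at $t$ defines a measure $\pi$ on these points, with weights bounded by $C$. Lemma 1 gives $\|\pi-e_t\|_X\le Ch^{\kappa/2}$.

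For the slope, take for each $t$ the measure $\pi_t$ based on the $m$ nearest grid points, and put $b^{(0)}=\int\beta(t)\pi_t\,dt$. Its entries are $O(1/p)$ and $w_j\le1+p$, so $b^{(0)T}Wb^{(0)}\le C$. Moreover, $n\|b^{(0)}-\beta\|_X^2\le Cnp^{-\kappa}\le C$.

For $\tau_r$, let $\ell=(\bar d/n)^{1/(\kappa+1)}$ and $N=\lceil p\ell\rceil$. Then $n^{-1/\kappa}\le\ell\le n^{-1/(\kappa+1)}$, so that $N/p\le C\ell\to0$. Let $t_{j_0}$ be the first grid point with $t_{j_0}\ge\tau_r$. For $i=0,\dots,N-1$, form the Lagrange measure for $\tau_r$ on the nodes $t_{j_0+i+kN}$, $k=0,\dots,m-1$. Let $b^{(r)}$ be the average of these $N$ measures.

The node sets are disjoint. Hence $b^{(r)}$ has at most $mN$ nonzero entries, each of size $O(1/N)$ and located within $mN/p$ of $\tau_r$. Consequently,
$$
b^{(r)T}Wb^{(r)}\le\frac CN(1+pd+mN)\le C(1+\bar d/\ell),\qquad n\|b^{(r)}-e_{\tau_r}\|_X^2\le Cn\ell^\kappa.
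$$
Since $\bar d/\ell=n\ell^\kappa=Q$, the vector $b^*=b^{(0)}+\sum_r\beta_rb^{(r)}$ satisfies (A.2).

Next, let $\boldsymbol\phi=(\phi(t_j))_j$, $z=G^{-1}\boldsymbol\phi$ and $R_i=(\Lambda-b^*)(X_i)$. Put
$$
v^2=z^T\boldsymbol\phi=z^TGz=|\mathbf Xz|^2+z^TWz.
$$
The normal equations of (3.2) give
$$
\widehat\Lambda_U(\phi)-b^*(\phi)=(\mathbf Xz)^T\varepsilon+(\mathbf Xz)^TR-z^TWb^*.
$$
Given the curves, the first term is centered and the other two are fixed. By the Cauchy–Schwarz inequality, the conditional second moment is at most
$$
v^2\big(\sigma_\varepsilon^2+|R|^2+b^{*T}Wb^*\big).
$$

The event (A.1) depends only on the curves. On it, Assumption 2(b) yields
$$
v^2=z(\phi)\le C_0\|\phi\|_\kappa\|z\|_X\le C\|\phi\|_\kappa\,v/\sqrt n,
$$
so $v^2\le C\|\phi\|_\kappa^2/n$. Furthermore, $\mathbb E|R|^2=n\|b^*-\Lambda\|_X^2$, and $|b^*(\phi)-\Lambda(\phi)|\le C_0\|\phi\|_\kappa\|b^*-\Lambda\|_X$.

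By (A.2), the second moment of $\widehat\Lambda_U(\phi)-\Lambda(\phi)$ restricted to the event (A.1) is therefore at most $CQ\|\phi\|_\kappa^2/n$. Markov's inequality and Lemma 2 give (3.3). ∎

The next lemma is a uniform version of expansions in the proof of Theorem 3 of KPS.

**Lemma 3.** *Let Assumption 1(a) hold, and put*
$$
g_\kappa(x)=\tfrac12\big(|x+1|^\kappa+|x-1|^\kappa\big)-|x|^\kappa,\qquad\eta=\min\{\kappa/8,(2-\kappa)/4\}.
$$
*Then, uniformly in $s\in[0,1]$ and $t\in[\delta,1-\delta]$, as $\delta\to0$,*
$$
\mathbb E[Z_\delta(t)X(s)]=c_\omega(s)\delta^\kappa g_\kappa\big((t-s)/\delta\big)+O(\delta^{\kappa+\eta}). \tag{A.3}
$$
*Moreover, $|g_\kappa(x)|\le C(1+|x|)^{\kappa-2}$, and $g_\kappa$ is positive and strictly decreasing on $[0,\frac12]$.*

*Proof.* The bound on $g_\kappa$ follows from Taylor's formula. Off the diagonal, $|\partial_t^2\sigma(t,s)|\le C|t-s|^{\kappa-2}$. Thus, if $|t-s|>\delta^{3/4}$, both the left side and the main term of (A.3) are $O(\delta^{\kappa+(2-\kappa)/4})$.

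If $|t-s|\le\delta^{3/4}$, then for $v\in\{t,t\pm\delta\}$,
$$
\sigma(v,s)=\omega(v,s,0)-c_\omega(s)|v-s|^\kappa+O\big(|v-s|^{\kappa+1}+|v-s|^{2\kappa}\big).
$$
The remainder is $O(\delta^{9\kappa/8})$. On taking second differences, the first term contributes $O(\delta^2)$ and the second gives the main term of (A.3).

On $(0,1)$ we have
$$
g_\kappa'(x)/\kappa=\tfrac12\big((1+x)^{\kappa-1}-(1-x)^{\kappa-1}\big)-x^{\kappa-1}.
$$
This is clearly negative for $\kappa\le1$. For $1<\kappa<2$ it is negative because $(1+x)^{\kappa-1}-(1-x)^{\kappa-1}\le(2x)^{\kappa-1}$. Finally, $g_\kappa(\frac12)>0$. ∎

**Proof of Theorem 1.** We first reduce both cases to the same properties. Under Assumption 1, let $T^*_{\delta,U}(t)=n^{-1}\delta^{-\kappa}\sum_iY_iZ_{\delta,i}(t)$, $g=g_\kappa$ and $a_r=\beta_rc_\omega(\tau_r)$. Under Assumption 2, let $T^*=T$, $g=g_0$, $a_r=\beta_r$ and $\eta=\frac12$.

In both cases $c\le|a_r|\le C$ and $|g(x)|\le C(1+|x|)^{-\eta}$. The function $g$ is even and continuous, and it is positive and strictly decreasing on $[0,\frac12]$. Since $\int_0^1|g((t-s)/\delta)|\,ds\le C\delta^\eta$, we can write, for nonrandom $U$ and $t\in(\delta,1-\delta)$,
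$$
T^*_{\delta,U}(t)=\sum_ra_rg\big((t-\tau_r)/\delta\big)+O(\delta^\eta)+\xi_{\delta,U}(t), \tag{A.4}
$$
where the $O$-term is nonrandom and, with $d$ as in Proposition 1,
$$
P(|\xi_{\delta,U}(t)|>x)\le\frac{C(1+nd^\kappa)^{1/(\kappa+1)}}{x^2\,n\delta^\kappa}+e^{-cn}. \tag{A.5}
$$
Under Assumption 2, this follows from (2.2) and Proposition 1. Under Assumption 1, it follows from Lemma 3, Chebyshev's inequality and
$$
\mathbb E[Y^2Z_\delta(t)^2]\le|\Lambda|^2\sup_v\mathbb E[X(v)^2Z_\delta(t)^2]+\sigma_\varepsilon^2\,\mathbb EZ_\delta(t)^2\le C\delta^\kappa.
$$

Under Assumption 1, Lemma 3 and the fourth moment bound also give
$$
\frac1n\sum_iZ_{\delta_0,i}(t_*)^2=\big(c_\omega(t_*)(2-2^{\kappa-1})+o(1)\big)\delta_0^\kappa+O_P(n^{-1/2}).
$$
So in both cases, with probability tending to one, $T_{\delta,U}$ is a positive multiple of $T^*_{\delta,U}$ at every scale, and the factor at $\delta=\delta_0$ lies in $[c,C]$. We work on this event.

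*Step 1 of the procedure.* There are $O(\log^2n)$ lattice points. By (A.5) with $d\le1$, with probability tending to one we have $|\xi_{\delta_0,\{0\}}|\le\lambda^2$ at all of them.

A lattice point nearest to $\tau_r$ then has $|T^*|\ge|a_r|g(\frac18)-o(1)$, so it is marked. A lattice point farther than $\delta_1/8$ from all $\tau_r$ has
$$
|T^*|\le C(\delta_0/\delta_1)^\eta+\lambda^2=o(\lambda),
$$
so it is not marked. Hence $\widehat S=S$ and $|u_r-\tau_r|\le\delta_1/4$ for all $r$. If $S=0$, the proof is complete.

*Step 2 of the procedure.* Call $U=\{u_1,\dots,u_S\}\subset(\delta/4)\mathbb Z$ *accurate at scale $\delta$* if $|u_r-\tau_r|\le\delta/4$ for all $r$. There are at most $3^S$ such sets, and they are nonrandom. Put
$$
\gamma_0=\min_r|a_r|\cdot\min_{1/8\le x\le3/8}\big(g(x-\tfrac18)-g(x)\big)\ge c.
$$
Call the scale $\delta$ *good* if $|\xi_{\delta,U}(t)|\le\gamma_0/4$ for every accurate $U$ and each of its $3S$ candidates $t$.

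Let $\delta$ be good and $U$ accurate. By (A.4), at each candidate $t$ for $\tau_r$ the value $|T^*_{\delta,U}(t)|$ differs from $|a_r|g(|t-\tau_r|/\delta)$ by less than $\gamma_0/2$. If $|t-\tau_r|>\delta/8$, then the point at distance $\delta/8$ from $t$ in the direction of $\tau_r$ is also a candidate, and it has a strictly larger value. The updated set is therefore accurate at scale $\delta/2$.

Fix $x\ge\max(1,8/L)$. There are $O(\log n)$ scales with $xn^{-1/\kappa}\le\delta\le\delta_1$. By (A.5) with $d\le\delta$, the probability that one of them is not good is at most
$$
C\sum_{\delta\ge xn^{-1/\kappa}}(n\delta^\kappa)^{-\kappa/(\kappa+1)}+Ce^{-cn}\log n\le Cx^{-\kappa^2/(\kappa+1)}+o(1).
$$
The smallest of these scales, $\delta_*$, is less than $2xn^{-1/\kappa}$. If all of them are good, the error after round $\delta_*$ is at most $\delta_*/8$. All later moves add up to at most $\delta_*/8$. Thus $\max_r|\tilde\tau_r-\tau_r|\le xn^{-1/\kappa}$. Letting $x\to\infty$ completes the proof. ∎

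**Proof of Theorem 2.** Define $\rho$ by $\rho(f)=\Delta^{\bar m}_{1/p}f(t_*)$. Since $\bar m\ge m$, Assumption 2(a) gives $\|\rho\|_X\le Cp^{-\kappa/2}$. For $\phi=g_0(p(\cdot-t_*))$ we have $|\rho(\phi)|=1$, so Assumption 2(b) and (2.2) give $\|\rho\|_X\ge cp^{-\kappa/2}$. By Assumption 2(c), $c_0^2\|\rho\|_X\le\mathbb E|\rho(X)|\le\|\rho\|_X$. Chebyshev's inequality now shows that, with probability tending to one,
$$
|\widehat\kappa-\kappa|\le C/\log p\le C/\log n. \tag{A.6}
$$
On this event, (4.1) selects the correct case and $\widehat h\asymp h_n:=n^{-1/(2\alpha+2+\kappa)}$.

Condition on the first half of the sample. By Theorem 1, $nd^\kappa=O_P(1)$. Proposition 1 therefore gives
$$
\widehat\Lambda_U(\phi)-\Lambda(\phi)=O_P(n^{-1/2}\|\phi\|_\kappa) \tag{A.7}
$$
for any test function $\phi$ determined by the first half.

If $2|\tilde\tau_r-\tau_r|\le h\le1/(2M)$, then $\phi_{l,h}\in C_c^\infty(0,1)$, it vanishes at the other points of impact, and $\beta_r\phi_{l,h}(\tau_r)=\vartheta_l$. It is also orthogonal to polynomials of degree at most $\lfloor\alpha\rfloor$. Hence
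$$
|\Lambda(\phi_{l,h})-\vartheta_l|\le Ch^{\alpha+1+l},\qquad\|\phi_{l,h}\|_\kappa\le Ch^{l-\kappa/2}. \tag{A.8}
$$
As $n^{-1/\kappa}=o(h_n)$, this applies to $\widehat h$ with probability tending to one. We obtain $\widehat\vartheta_l-\vartheta_l=O_P(h_n^{\alpha+1+l})$, and $l=0$ gives the assertion for $\widehat\beta_r$.

For $\kappa<2$, the location rate is that of Theorem 1. For $\kappa>2$,
$$
\widehat\tau_r-\tau_r=\frac{(\widehat\vartheta_1-\vartheta_1)+(\tau_r-\tilde\tau_r)(\beta_r-\widehat\vartheta_0)}{\widehat\vartheta_0}, \tag{A.9}
$$
which is $O_P(h_n^{\alpha+2}+n^{-1/\kappa}h_n^{\alpha+1})=O_P(r_n(\alpha))$.

Let $\kappa=2$. We have $|\mathcal F\phi_{1,h}(y)|\le Ch^2(1+h|y|)^{-3}$. The sum of these bounds over dyadic $h\in[n^{-2/5},n^{-1/3}]$ is at most $C\min(1,y^{-2},n|y|^{-3})$. The number of terms is of order $\log n$, and so
$$
\|\bar\phi\|_\kappa^2\le\frac C{\log^2n}\int(1+y^2)^{3/2}\min(1,y^{-4},n^2y^{-6})\,dy\le\frac C{\log n}.
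$$
Since $\tilde\tau_r-\tau_r=O_P(n^{-1/2})$, (A.8) applies to all these $h$ with probability tending to one, and then $|\Lambda(\bar\phi)-\vartheta_1|\le Cn^{-2/3}$. By (A.7),
$$
\widehat\Lambda_U(\bar\phi)-\vartheta_1=O_P\big((n\log n)^{-1/2}\big).
$$
Use (A.9) with $\widehat\Lambda_U(\bar\phi)$ in place of $\widehat\vartheta_1$. Its second term is $O_P(n^{-1/2}q_n(\alpha))$, which is negligible. ∎

**Proof of Theorem 3.** With probability tending to one, the first half of the sample satisfies $\widehat S=S$, (A.6) and $n_*d^\kappa\le1$. Condition on such an outcome. For all bandwidths considered, (A.8) holds and $h^{-\widehat\kappa/2}\asymp h^{-\kappa/2}$.

Each block has size of order $n_*$. By Proposition 1, a blockwise estimate differs from $\Lambda(\phi_{l,h})$ by more than $s_l(h)$ with probability at most $C/A^2+o(1)$. For large $A$ this is at most $e^{-4}/4$. The blocks are independent, so the corresponding probability for the median is at most
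$$
2^B(e^{-4}/4)^{B/2}\le(\log n)^{-2}.
$$
There are $O(\log n)$ bandwidths. Hence, with probability tending to one, $|m_l(h)-\Lambda(\phi_{l,h})|\le s_l(h)$ for all $h$, $l$ and $r$.

Let $h_*$ be the largest dyadic number not exceeding $n_*^{-1/(2\alpha+2+\kappa)}$. It lies in the range considered. For $h\le h_*$ and large $A$, the bias in (A.8) is at most $s_l(h)$, so $\vartheta_l\in I_l(h)$. The intersection is therefore nonempty up to $h_*$, and $\widehat\vartheta_l\in I_l(h_*)$. It follows that
$$
|\widehat\vartheta_l-\vartheta_l|\le4s_l(h_*)\le CAh_*^{\alpha+1+l}.
$$
The assertions now follow as in the proof of Theorem 2. ∎

**Proof of Theorem 4.** The Kullback–Leibler divergence between the laws of the sample under $\Lambda'$ and $\Lambda$ equals
$$
n\|\Lambda'-\Lambda\|_X^2/(2\sigma_\varepsilon^2). \tag{A.10}
$$

*Two perturbations.* Choose $k\in C_c^\infty(-1,1)$ with $\int k=1$ and $\int x^jk(x)\,dx=0$ for $1\le j<m$. Write $k_{h,t}=h^{-1}k((\cdot-t)/h)$. Given $(\beta,\beta_1,\tau)\in\Theta_1(\alpha)$, $0<\epsilon<1$ and small $h$, consider the parameters
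$$
\big(\beta-\epsilon h^{\alpha+1}k_{h,\tau},\ \ \beta_1+\epsilon h^{\alpha+1},\ \ \tau\big) \tag{A.11}
$$
and, if $\kappa>2$,
$$
\big(\beta-\beta_1(k_{h,\tau+u}-k_{h,\tau}),\ \ \beta_1,\ \ \tau+u\big),\qquad u=\epsilon h^{\alpha+2}. \tag{A.12}
$$
We claim that in both cases the new slope $\beta'$ and the new measure $\Lambda'$ satisfy
$$
\|\beta'-\beta\|_{(\alpha)}\le C\epsilon,\qquad\|\Lambda'-\Lambda\|_X\le C\epsilon h^{\alpha+1+\kappa/2}. \tag{A.13}
$$

For $0\le j\le\lfloor\alpha\rfloor+1$, the $j$th derivative of $\beta'-\beta$ is bounded by $C\epsilon h^{\alpha-j}$. The first bound follows by taking $P=0$ when $|I|\ge h$, and a Taylor polynomial when $|I|<h$. For (A.11), the second bound is Lemma 1 applied to $e_\tau-k_{h,\tau}$.

For (A.12), put $\chi_{\ell,t}=k_{\ell/2,t}-k_{\ell,t}$. By Lemma 1,
$$
e_t-k_{h,t}=\sum_{j\ge0}\chi_{2^{-j}h,t},
$$
with convergence in $\|\cdot\|_X$. The function $\partial_t\chi_{\ell,t}$ annihilates polynomials of degree less than $m$, has $L^1$ norm $O(1/\ell)$, and is supported in an interval of length $2\ell$. Lemma 1 thus gives $\|\chi_{\ell,\tau+u}-\chi_{\ell,\tau}\|_X\le Cu\ell^{\kappa/2-1}$. Since $\kappa>2$, the sum over $\ell=2^{-j}h$ is at most $Cuh^{\kappa/2-1}$. This proves (A.13).

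*Proof of (i).* The set $\Theta_1(\alpha)$ is open in the Banach space with norm $\|\beta\|_{(\alpha)}+|\beta_1|+|\tau_1|$. Let $O$ be any nonempty open subset of it. For small $\epsilon$ and all large $n$, we find two parameters in $O$ with $\|\Lambda'-\Lambda\|_X^2\le C\epsilon^2/n$, whose coefficients or locations differ by at least $\epsilon/2$ times the claimed rate.

For coefficients, and for locations when $\kappa>2$, use (A.11) or (A.12) with $h=n^{-1/(2\alpha+2+\kappa)}$. For locations when $\kappa<2$, we have $m=1$, and it suffices to shift $\tau_1$ by $\epsilon n^{-1/\kappa}$.

For $\kappa=2$ we have $m=2$. Fix $\beta$, $\beta_1$ and an interval $[a,a+\ell_0]$ of locations for which the parameter stays in $O$. Put $\ell_j=2^{-j}\ell_0$ and
$$
D_j=2^{-j}\ell_j^{-2}\sum_{i=0}^{2^j-1}\mathbb E\big(\Delta_{\ell_j}X(a+i\ell_j)\big)^2.
$$
Apply the identity $2x^2+2y^2=(x+y)^2+(x-y)^2$ to the two halves of each increment. By Assumption 2(a), this gives $D_{j+1}\le D_j+C_0/4$. Hence some increment of length $\ell_j$ has variance at most $\ell_j^2(D_0+C_0j)$. Choose $j$ with $\epsilon r_n/2<\ell_j\le\epsilon r_n$. The variance is then at most $C\epsilon^2/n$, and the endpoints of this increment are the required locations.

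In each case, (A.10) is at most $1/8$ for small $\epsilon$. By Pinsker's inequality, the total variation distance is at most $1/4$. So every estimator errs by more than one third of the separation with probability at least $3/8$ under one of the two parameters. Thus, for some $c_O>0$ and all large $n$,
$$
\inf_{\widehat\tau_1}\sup_OP\big(|\widehat\tau_1-\tau_1|>c_Or_n(\alpha)\big)\ge\tfrac38, \tag{A.14}
$$
and likewise for $\beta_1$. Taking $O=\Theta_1(\alpha)$ proves (i).

*Proof of (ii).* Suppose that $\widehat\tau_1-\tau_1=O_P(a_n)$ at every parameter, and put $a_n'=(a_nr_n(\alpha))^{1/2}$. Then $\Theta_1(\alpha)$ is the union of the sets
$$
F_N=\{\theta:P_\theta(|\widehat\tau_1-\tau_1|>a_n')\le\tfrac14\text{ for all }n\ge N\}.
$$
By (A.10), the law of the sample is continuous in $\theta$ for the total variation distance. Together with Fatou's lemma, this shows that each $F_N$ is relatively closed. By Baire's theorem, some $F_N$ contains a nonempty open set. This contradicts (A.14), because $a_n'=o(r_n(\alpha))$. The argument for $\beta_1$ is identical.

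*Proof of (iii).* Let $J=\lceil\sqrt{\log n}\rceil$ and $\alpha_j=\bar\alpha j/J$, $j=1,\dots,J$. Starting from $(0,\frac32,\frac12)$, construct $\theta_j\in\Theta_1(\alpha_j)$ by (A.11) with $\alpha=\alpha_j$ and $h=n_*^{-1/(2\alpha_j+2+\kappa)}$. Its coefficient is $\frac32+x_j$, where $x_j=\epsilon q_{n_*}(\alpha_j)$.

The exponent $(\alpha+1)/(2\alpha+2+\kappa)$ has a positive derivative on $[0,\bar\alpha]$. Hence $x_{j+1}/x_j\le e^{-c\sqrt{\log n}}$, and the intervals $[x_j/2,3x_j/2]$ are disjoint. An estimate with error at most $x_j/2$ under $\theta_j$ therefore identifies $j$.

By (A.10) and (A.13), each $\theta_j$ has divergence at most $C\epsilon^2\log\log n$ from the starting parameter. By Fano's inequality (see Tsybakov, 2009, Chapter 2), every rule for identifying $j$ has average error probability at least
$$
1-\frac{C\epsilon^2\log\log n+\log2}{\log J}.
$$
This exceeds $1/4$ for small $\epsilon$. For locations, use (A.12) and note that $(\alpha+2)/(2\alpha+2+\kappa)$ has a positive derivative when $\kappa>2$. ∎

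**Proof of Proposition 2.** Choose positive integers $J_n\to\infty$ such that $4^{-J_n}>8a_n$ for large $n$. Put
$$
N_j=\max\big(\{1\}\cup\{n:J_n\le j\}\big),\qquad\pi_j=2^{-j}/N_j.
$$
Write a Brownian motion in its Lévy–Ciesielski form $\zeta t+\sum_{j\ge0}B_j(t)$. The terms are centered and independent, and $B_j$ is continuous and affine on the dyadic intervals of length $2^{-j-1}$. Let $\eta_j$ be Bernoulli variables with means $\pi_j$, independent of each other and of these terms. Set
$$
X(t)=\zeta t+\sum_{j\ge0}\pi_j^{-1/2}\eta_jB_j(t).
$$
The covariance is still $\min(s,t)$. Almost surely only finitely many terms are nonzero, so the paths are continuous.

With probability at least $1-n\sum_{j\ge J_n}\pi_j\ge1-2^{1-J_n}$, all $n$ curves are affine on $I=[\frac12,\frac12+2^{-J_n}]$. Let $\tau$ be the midpoint of $I$, and let $\beta(t)=\operatorname{sign}(t-\tau)\mathbf 1_I(t)$. For every function $x$ which is affine on $I$,
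$$
x(\tau)+\int\beta(t)x(t)\,dt=x(\tau+4^{-J_n-1}).
$$
The parameters $(\beta,1,\tau)$ and $(0,1,\tau+4^{-J_n-1})$ both belong to $\Theta(0,M)$. With the same curves and errors, they produce identical data with probability tending to one. Their locations differ by more than $2a_n$, which proves the assertion. ∎
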